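\documentclass[11pt,journal,onecolumn,letterpaper]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newcommand{\ve}[1]{\bm{#1}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\XN}{\mathrm{X}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}

\title{Degrees of Freedom of Gaussian Interference and X Networks with Output Feedback and Any Number of Users}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum degrees of freedom (DoF) are determined for the $K$-user interference channel and the $K\times K$ X network under fast fading, when each single-antenna transmitter observes the past outputs of its own receiver and has no channel state information. Closed forms are obtained for every $K\ge3$, and the converse applies to arbitrary codes. For the interference channel, the scheme of Abdoli, Ghasemi and Khandani is shown to be optimal; in particular, three users have exactly $6/5$ DoF. For the X network, a new scheme is optimal and exceeds the previously achieved value $2K/(K+1)$ for all $K\ge4$. In both networks the DoF stay below $2$ and tend to $2$ as $K$ grows.
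\end{abstract}

\section{Introduction}

\subsection{Output Feedback}

With perfect and current channel state information at the transmitters (CSIT), the $K$-user interference channel has $K/2$ degrees of freedom (DoF) \cite{CJ08}, and feedback adds none \cite{CJ09}. With no CSIT and identically distributed fading, it has one \cite{VV12}. Maddah-Ali and Tse \cite{MAT} showed that information about the past can recover part of this loss in a broadcast channel, even when the fading is independent over time.

Maleki, Jafar and Shamai \cite{MJS} carried this observation to distributed transmitters in two models. Under \emph{delayed CSIT}, the transmitters learn the past channel coefficients. Under \emph{output feedback}, each transmitter learns the past outputs of its own receiver and nothing else. This paper concerns the second model.

\subsection{A Degrees of Freedom Perspective}

The benefit is already visible in the $2\times2$ X network, where each transmitter has a message for each receiver \cite{MJS}. In the first channel use, both transmitters send a symbol for Rx-$1$. In the second, both send a symbol for Rx-$2$. Each receiver now lacks one equation, and the other receiver has overheard it. In the third use, Tx-$1$ repeats the output $y_1(2)$ and Tx-$2$ repeats $y_2(1)$. Each receiver cancels its own old output and obtains the missing equation. Four symbols are thus delivered in three uses, which meets the broadcast bound $4/3$ of \cite{MAT}. No transmitter needs a channel coefficient.

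\subsection{Output Feedback for More Than Two Users}

For the three-user interference channel, $6/5$ DoF are achievable \cite{MJS}, and a direct extension to more users does not improve on this \cite{MC12}. Abdoli, Ghasemi and Khandani \cite{AGK15} gave a multiphase scheme whose DoF increase with $K$ and approach $2$. They also achieved $2K/(K+1)$ in the $K\times K$ X network.

The outer bounds known to us come from granting current CSIT \cite{CJ09} or transmitter cooperation \cite{MAT}, and they grow at least as fast as $K/\ln K$. They determine the DoF of neither network for any $K\ge3$. They also leave open whether the DoF are bounded in $K$. The limit of the known schemes is weak evidence on this point. For delayed CSIT, similar evidence led to a conjecture of boundedness \cite{AGK13}, which was refuted by a scheme with $\lfloor\sqrt K\rfloor/2$ DoF \cite{CSG17}.

\subsection{Summary of Results}

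We find the DoF of both networks for every $K\ge3$. For the interference channel, the value achieved in \cite{AGK15} is optimal (Theorem~\ref{thm:ic}). For the X network, one can do better than in \cite{AGK15} by inserting new data into the channel uses that repeat overheard outputs, and this is optimal (Theorem~\ref{thm:x}). Both values are below $2$ (Corollary~\ref{cor:limit}).

The main work is the converse, which starts from the following observation. To a node without channel knowledge, a fast-fading output is almost pure noise. Feedback therefore leaves the transmitters almost independent of one another, whatever code is used. The receivers profit from feedback because the channel matrices, which they know, tie the inputs to the outputs. We count how many dimensions this tie can resolve.

\subsection{Related Work on Multiple-Receiver Networks}

Dong, Sun and Jafar \cite{DSJ} study the computation of a common sum at two receivers with perfect CSIT. Lemma~\ref{lm:pack} uses their \emph{virtual subnetwork packing}, in which generic full rank is certified by one channel realization that splits into small subnetworks. In their converse, bounds relating mean-squared error (MSE) to equivocation, together with network invertibility, show that the outputs must resolve more than the desired quantities, and the extra dimensions are then counted. Here a similar MSE--equivocation bound is applied to the channel matrix itself. It shows that every code splits into virtual subnetworks, one for each set of receivers that resolve the same part of the signal.

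Several other ideas are also taken from earlier work. Symbols wanted by a set of receivers, and their delivery in phases, come from \cite{MAT,AGK15}. Sorting channel uses by whether a receiver can resolve the individual inputs appears, for linear codes with delayed CSIT, in \cite{LAS14}. Comparing two inputs that a receiver cannot distinguish is the principle of aligned images \cite{DJ16}, which we implement with a conditionally independent copy as in \cite{ZY98}. Signal levels are as in \cite{ADT}. Lemma~\ref{lm:indep} uses the duality argument behind the $\log\log$ growth of noncoherent capacity \cite{LM03}, and the passage to linear inequalities is the greedy construction for submodular functions \cite{Edm70}.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $X^N=(X(1),\ldots,X(N))$. Entropy and differential entropy are $H(\cdot)$ and $h(\cdot)$. Logarithms and information quantities are to base $4$, so that one binary level of a complex signal carries one unit. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, and $\dagger$ is the conjugate transpose.

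\section{Problem Formulation}\label{sec:model}

There are $K\ge3$ transmitters and $K$ receivers, each with one antenna. In channel use $\nu$,
\begin{align}
\ve y(\nu)=\m H(\nu)\ve x(\nu)+\ve z(\nu),\label{eq:model}
\end{align}
where $x_k(\nu)$ is the input of Tx-$k$ and $y_i(\nu)$ is the output at Rx-$i$. The noise samples are i.i.d.\ $\mathcal{CN}(0,1)$. The entries of $\m H(\nu)$ are i.i.d.\ across links and time, with a bounded density on $\mathbb C$ and a finite second moment. Rayleigh fading is an example. We put $\cH=\m H^N$. Messages, channels and noise are mutually independent.

In the \emph{X network}, Tx-$k$ has an independent uniform message $W_{ik}$ for Rx-$i$, for all $i,k\in[K]$. In the \emph{interference channel}, only the messages $W_{kk}$ are present. Let $W_{*k}$ denote the messages held by Tx-$k$, let $W_{i*}$ denote those wanted by Rx-$i$, and let $W$ denote all messages.

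\begin{definition}[Feedback Code]
A code of length $N$ consists of encoders and decoders
\begin{align}
x_k(\nu)=\mathcal E_{k,\nu}\big(W_{*k},y_k^{\nu-1}\big),\qquad
\hat W_{i*}=\mathcal D_i\big(y_i^N,\cH\big),
\end{align}
such that $\frac1N\sum_{\nu}\EE|x_k(\nu)|^2\le\rho$ for each $k$.
\end{definition}

\begin{definition}[Sum DoF]
A rate tuple is achievable if some sequence of codes with these rates has error probability tending to zero. Let $C(\rho)$ be the supremum of the achievable sum rates. The sum DoF are $\lim_{\rho\to\infty}C(\rho)/\log\rho$. They are denoted by $\DoF_\IC$ for the interference channel and $\DoF_\XN$ for the X network.
\end{definition}

The existence of the limits is part of the results.

\section{Results}\label{sec:results}

Both answers are expressed through
\begin{align}
\kappa=\lceil K/2\rceil,\qquad
\alpha=\frac1{\kappa-1}\left(\frac1{K-\kappa}\sum_{l=\kappa+1}^{K}\frac1l-\frac1{2\kappa}\right)>0.
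\end{align}

\subsection{Interference Channel}

\begin{theorem}\label{thm:ic}
For every $K\ge3$, $\DoF_\IC=1/\tau_\IC$, where
\begin{align}
\tau_\IC=\min_{w\in[\kappa]}\left\{\frac12+\frac1{2w}+(w-1)^2\alpha\right\}.
\end{align}
\end{theorem}

The achievability part is due to \cite{AGK15}. We include a proof because the X network uses the same building blocks. The converse is new.

\subsection{X Network}

\begin{theorem}\label{thm:x}
For every $K\ge3$, $\DoF_\XN=1/\tau_\XN$, where
\begin{align}
\tau_\XN=\frac12+\frac{1+2(K-1)(K-2)\alpha}{K^2-K+2}.
\end{align}
This value of $\DoF_\XN$ equals $2K/(K+1)$ for $K=3$ and is strictly larger for $K\ge4$.
\end{theorem}

Both theorems are proved in Sections~\ref{sec:ach} and~\ref{sec:conv}. In each case the converse gives $C(\rho)\le\DoF\cdot\log\rho+O(\log\log\rho)$. Table~\ref{tab:values} lists the first values.

\begin{table}[!ht]
\centering
\caption{Sum DoF with output feedback.}\label{tab:values}
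\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccc}
\hline
$K$ & $3$ & $4$ & $5$ & $6$\\\hline
$\alpha$ & $1/12$ & $1/24$ & $7/240$ & $7/360$\\
$\DoF_\IC$ & $6/5$ & $24/19$ & $240/187$ & $90/67$\\
$\DoF_\XN$ & $3/2$ & $28/17$ & $220/127$ & $9/5$\\
$2K/(K+1)$ & $3/2$ & $8/5$ & $5/3$ & $12/7$\\\hline
\end{tabular}
\end{table}

Since $K^2\alpha\to4\ln2-2$, the minimizing $w$ in Theorem~\ref{thm:ic} is of order $K^{2/3}$. This gives the following corollary.

\begin{corollary}\label{cor:limit}
For every $K\ge3$, $\DoF_\IC\le\DoF_\XN<2$. As $K\to\infty$,
\begin{align}
2-\DoF_\IC=\Theta(K^{-2/3}),\qquad 2-\DoF_\XN=\Theta(K^{-2}).
\end{align}
\end{corollary}

By \cite{CSG17}, delayed CSIT is therefore strictly more useful than output feedback in both networks once $K\ge16$.

\subsection{Constants Used in the Proofs}

For $b\in[K]$, define
\begin{align}
c_b=\begin{cases}\dfrac12+(b-1)(b-2)\alpha,& b\le\kappa+1,\\[2mm]
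\dfrac{b-1}{K-b+1}\displaystyle\sum_{l=b}^K\frac1l,& b\ge\kappa+1,\end{cases}
\qquad
\beta_b=\begin{cases}c_{b+1}/b,& b\le\kappa,\\ c_b/(b-1),& b>\kappa.\end{cases}\label{eq:cbeta}
\end{align}
The two expressions for $c_{\kappa+1}$ agree by the choice of $\alpha$. Substitution shows that
\begin{align}
b\,c_b&=1+(b-2)c_{b+1}, && b\le\kappa,\label{eq:reclow}\\
b(K-b+1)\,c_b&=(b-1)\big(1+(K-b)c_{b+1}\big), && b>\kappa,\label{eq:rechigh}
\end{align}
where the term with $c_{K+1}$ is absent. It also shows that
\begin{align}
\tau_\IC=\min_{w\in[\kappa]}\frac{1+(w-1)c_{w+1}}{w},\qquad
\tau_\XN=\frac{K+1+(K-1)(K-2)c_3}{K^2-K+2}.\label{eq:taus}
\end{align}

\begin{lemma}\label{lm:const}
The following hold.
\begin{enumerate}
\item[(a)] $\alpha>0$ and $1/2=c_1\le c_2\le\cdots\le c_K\le1$.
\item[(b)] $\beta_b$ is positive and nonincreasing in $b$, and $b\beta_b$ is nondecreasing.
\item[(c)] $c_3\le\tau_\XN\le(K+1)/(2K)$, with strict inequalities for $K\ge4$.
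\item[(d)] $\tau_\XN\le3\beta_3$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:const}. Part (c) gives the last sentence of Theorem~\ref{thm:x}.

\section{Proof of Achievability}\label{sec:ach}

\subsection{Virtual Subnetwork Packing}

No transmitter can adapt to the channel, so all precoders are fixed. Decodability follows from one certificate.

\begin{lemma}[Decodability via Packing]\label{lm:pack}
Let $\m E\in\mathbb C^{p\times q}$ be a fixed matrix in which any $q$ rows are linearly independent. Suppose that $n$ transmitters send $\m E\ve v_1,\ldots,\m E\ve v_n$ over $p$ channel uses, and that $r$ receivers listen. If either $p=q=1$ and $r=n$, or $p=n\ge q=r$, then the $pr$ noiseless outputs determine $\ve v_1,\ldots,\ve v_n$ almost surely.
\end{lemma}

\begin{proof}
The linear system is square, and its determinant is a polynomial in the channel coefficients. Number the transmitters, the receivers and the channel uses from zero. Consider the realization in which, during use $\nu$, receiver $j$ has gain one from transmitter $\nu+j \bmod n$ and gain zero from the others. The network splits into $n$ subnetworks, each with one transmitter that is heard in $q$ distinct uses. After a permutation, the system is block diagonal, and each block consists of $q$ distinct rows of $\m E$. The polynomial is therefore nonzero at this realization, and hence nonzero almost surely.
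\end{proof}

The schemes are made of \emph{blocks}. Each block has a label $S\subseteq[K]$, and $|S|$ is its \emph{order}. Every receiver in $S$ will recover all symbols sent in the block. The block also has a set of \emph{helpers} outside $S$. Each output that a helper $k$ observes during the block becomes a \emph{relay symbol} with label $S\cup\{k\}$. It is known to Rx-$k$ and, by feedback, to Tx-$k$. Tx-$k$ later sends it in a block with that label.

Table~\ref{tab:blocks} lists the five kinds of blocks. A data symbol sent in a block is always intended for a member of $S$. In kind~2, each transmitter encodes its relay symbols with a fixed Vandermonde matrix $\m E$ with distinct nodes.

\begin{table}[!ht]
\centering
\caption{The blocks.}\label{tab:blocks}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|l|l|c}
\hline
Kind & Order & Uses & Each Tx in $S$ sends & Each other Tx sends & Helpers\\\hline
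1 & $2\le b\le\kappa$ & $1$ & one relay symbol & nothing & $b-2$\\
2 & $\kappa<b\le K$ & $b-1$ & $K-b+1$ relay symbols & nothing & $K-b$\\
3 & $w\le\kappa$ & $1$ & one data symbol & nothing & $w-1$\\
4 & $1$ & $1$ & one data symbol & one data symbol & $K-1$\\
5 & $2$ & $1$ & one relay symbol & one data symbol & $K-2$\\\hline
\end{tabular}
\end{table}

There are enough helpers in kinds 1 and 3 because $2\kappa\le K+1$. Blocks are sent in increasing order, so every relay symbol exists before it is needed. Each kind that is used is run equally often for all choices of label and helpers, with enough repetitions to make all counts integral. The supply and the consumption of relay symbols of a given order are then uniform over labels and transmitters. It suffices to match their totals.

Rx-$i$ decodes the blocks with $i\in S$ in decreasing order. Ignore the noise for now. The outputs of the helpers were sent in blocks of the next order whose labels also contain $i$, so Rx-$i$ has already recovered them. It also knows any relay symbols sent by Tx-$i$, since they are its own outputs, and it subtracts them. Lemma~\ref{lm:pack} now applies, with Rx-$i$ and the helpers as listeners. For kinds 1, 3, 4 and 5, we have $p=q=1$, and $r=n$ equals $b-1$, $w$, $K$ and $K-1$, respectively. For kind~2, we have $p=n=b-1\ge q=r=K-b+1$.

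\subsection{Counting Channel Uses}

A block of kind~1 takes one use, sends $b$ relay symbols of order $b$, and creates $b-2$ of order $b+1$. A block of kind~2 takes $b-1$ uses, sends $b(K-b+1)$ relay symbols, and creates $(b-1)(K-b)$. By \eqref{eq:reclow}, \eqref{eq:rechigh} and downward induction on $b$, these two kinds deliver relay symbols of order $b$ at a total cost of $c_b$ uses each.

\emph{Interference channel.} Start with blocks of kind~3, in which each Tx-$k$ with $k\in S$ sends a symbol for Rx-$k$. Each block carries $w$ data symbols and leaves $w-1$ relay symbols of order $w+1$. The cost per data symbol is $(1+(w-1)c_{w+1})/w$. By \eqref{eq:taus}, the best $w$ gives $\tau_\IC$.

\emph{X network.} Start with blocks of kind~4. Each carries $K$ data symbols and leaves $K-1$ relay symbols of order~$2$. Send these in blocks of kind~5, of which there are $(K-1)/2$ per block of kind~4. Each of the latter carries $K-2$ further data symbols and leaves $K-2$ relay symbols of order~$3$. In total,
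\begin{align}
K+\frac{(K-1)(K-2)}2\quad\text{data symbols take}\quad
1+\frac{K-1}2+\frac{(K-1)(K-2)}2\,c_3\quad\text{uses}.
\end{align}
By \eqref{eq:taus}, the cost per data symbol is $\tau_\XN$.

\subsection{Noise and Power}

Let the data symbols be i.i.d.\ $\mathcal{CN}(0,\epsilon\rho)$. Each input is independent of the current channel, and the scheme has finite length. Hence all inputs have second moment $O(\epsilon\rho+1)$. For a small fixed $\epsilon$ and large $\rho$, this is at most $\rho/(2K)$.

Apply the same linear decoding to the noisy outputs. The vector $\ve d$ of the $n$ data symbols of a message is estimated as $\ve d+\m M(\cH)\ve z$. Here $\ve z$ collects all noise samples, and $\m M(\cH)$ is almost surely finite and does not depend on $\rho$. On the event $\|\m M(\cH)\|\le a$, the MSE is at most $a^2$. The Gaussian maximum-entropy bound then shows that the intended receiver $i$ has
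\begin{align}
I(\ve d;y_i^N\mid\cH)\ge\Pr\{\|\m M(\cH)\|\le a\}\,n\log\rho-O(1),
\end{align}
where the constant may depend on $a$ and $\epsilon$. Independent runs of the scheme form a memoryless channel. Random Gaussian outer codes, each decoded separately, achieve these mutual informations. By Markov's inequality, some choice of codebooks has both small error probability and power at most $\rho$ at every transmitter. Letting $\rho\to\infty$ and then $a\to\infty$ proves achievability in both theorems.

\section{Proof of Converse}\label{sec:conv}

Fix a large $\rho$ and a sequence of codes of sum rate $R$ with vanishing error probability. We write $A\lesssim B$ for
\begin{align}
A\le B+N\,O(\log\log\rho)+o(N),
\end{align}
and $A\approx B$ if $A\lesssim B\lesssim A$. Constants in $O(\cdot)$ depend only on $K$ and the fading law, and $o(N)$ refers to $N\to\infty$ at fixed $\rho$.

The proof has four steps. We show that the transmitters are almost independent, split the signal levels among virtual subnetworks, derive linear constraints on the sizes of these subnetworks, and add the constraints with suitable weights.

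\subsection{Independence of the Transmitters}

Let $V_k=(W_{*k},y_k^N)$ be everything that Tx-$k$ observes. It determines $x_k^N$. Let $V=(V_1,\ldots,V_K)$, and let $V_{-k}$ omit $V_k$. Put
\begin{align}
\lambda(\nu)=\log\big(1+\|\ve x(\nu)\|^2\big),\qquad
L=\sum_{\nu}\EE\lambda(\nu)\le N\log(1+K\rho).
\end{align}

\begin{lemma}[Independence Bound]\label{lm:indep}
For every $k$,
\begin{enumerate}
\item[(a)] $I(V;\cH)\le KL+O(N)$ and $h(y_k^N)\ge L-O(N)$;
\item[(b)] $I(V_k;V_{-k})\lesssim0$ and $I(W;\ve y^N)\lesssim0$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:indep}. Note that part (b) is not conditioned on $\cH$.

\subsection{Signal Levels and Virtual Subnetworks}

Let $\ve w(\nu)=(\ve x(\nu),\ve y(\nu))\in\mathbb C^{2K}$, and let $\ell(\nu)$ be the least integer $\ell\ge0$ with $\|\ve w(\nu)\|\le2^\ell$. Since $\EE[\|\ve y(\nu)\|^2\mid\ve x(\nu)]=O(4^{\lambda(\nu)})$, Jensen's inequality gives
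\begin{align}
\sum_\nu\EE\ell(\nu)=L+O(N).\label{eq:ell}
\end{align}

For each $i$, draw $V^{(i)}$ from the conditional law of $V$ given $(y_i^N,\cH)$, using fresh randomness. This is an alternative history that Rx-$i$ cannot distinguish from the true one. Let $\ve w^{(i)}(\nu)$ be the inputs and outputs that it determines. Define $s_i(\nu)$ as the least integer $s\in[0,\ell(\nu)]$ with
\begin{align}
\|\ve w(\nu)-\ve w^{(i)}(\nu)\|\le2^s,
\end{align}
and put $s_i(\nu)=\ell(\nu)$ if there is none. We say that Rx-$i$ \emph{resolves} the level $(\nu,l)$ if $s_i(\nu)\le l<\ell(\nu)$.

Let $\Sigma$ be the list of all $\ell(\nu)$ and $s_i(\nu)$. It consists of $(K+1)N$ nonnegative integers whose average mean is $O(\log\rho)$. A nonnegative integer variable of mean $\mu$ has entropy at most $\log(e(1+\mu))$. By concavity,
\begin{align}
H(\Sigma)\lesssim0.\label{eq:sigma}
\end{align}

\begin{definition}[Virtual Subnetworks]
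For nonempty $S\subseteq[K]$, subnetwork $S$ consists of the levels resolved by the receivers in $S$ and by no others. Its size $t_S$ is the expected number of such levels.
\end{definition}

By \eqref{eq:ell}, the sizes obey the packing constraint
\begin{align}
\sum_St_S\le N\log\rho+O(N).\label{eq:packing}
\end{align}

From now on, a \emph{family} is a collection of nonempty subsets of $[K]$ that is closed under taking supersets. Let $\cP$ be the family of all nonempty subsets, and let $\cA_i=\{S:i\in S\}$. For any collection $\mathcal G$ of subsets, write $t(\mathcal G)=\sum_{S\in\mathcal G}t_S$.

The set of receivers resolving $(\nu,l)$ grows with $l$ on $0\le l<\ell(\nu)$. The levels belonging to the subnetworks in a family $\cF$ therefore form an interval $s_\cF(\nu)\le l<\ell(\nu)$, where $s_\cF(\nu)=\ell(\nu)$ if there are none. Thus $s_{\cA_i}=s_i$ and
\begin{align}
t(\cF)=\sum_\nu\EE[\ell(\nu)-s_\cF(\nu)]=L-\sum_\nu\EE s_\cF(\nu)+O(N).\label{eq:tF}
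\end{align}
Let $[\,\cdot\,]_s$ round real and imaginary parts down to multiples of $2^s$. Define
\begin{align}
Z_k(\cF)=\big([x_k(\nu)]_{s_\cF(\nu)},\,[y_k(\nu)]_{s_\cF(\nu)}\big)_{\nu\in[N]},\qquad
Z(\cF)=(Z_1(\cF),\ldots,Z_K(\cF)).
\end{align}
Given $\Sigma$, the variable $Z_k(\cF)$ is a function of $V_k$.

\begin{lemma}[Invertibility Bound]\label{lm:invert}
For every $i$ and every family $\cF\subseteq\cA_i$,
\begin{align}
H\big(W_{i*},Z(\cA_i)\mid Z(\cF),\Sigma,y_i^N\big)\lesssim K\,t(\cA_i\setminus\cF).\label{eq:invert}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:invert}. Informally, the $K$ rows of the channel matrix supply $K$ equations per level, and only the levels that Rx-$i$ resolves help it to decode.

\subsection{Linear Constraints on the Subnetworks}

Define
\begin{align}
u_k(\cF)&=H(Z_k(\cF)\mid\Sigma)-t(\cF),\\
m_k(\cF)&=\begin{cases}
H(Z_k(\cF)\mid\Sigma,y_k^N),&\text{X network},\\
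H(Z_k(\cF\cap\cA_k)\mid\Sigma,y_k^N),&\text{interference channel}.
\end{cases}
\end{align}
Roughly, $u_k$ measures what Tx-$k$ brings into the subnetworks of $\cF$ from outside them, and $m_k$ measures the part that is data.

The quantizers are nested, and $s_{\cF\cup\cF'}=\min(s_\cF,s_{\cF'})$ and $s_{\cF\cap\cF'}=\max(s_\cF,s_{\cF'})$. So, given $\Sigma$, the pair $(Z_k(\cF),Z_k(\cF'))$ is equivalent to $Z_k(\cF\cup\cF')$, and each member of the pair determines $Z_k(\cF\cap\cF')$. Hence $u_k$ and $m_k$ are submodular, and $m_k$ is nondecreasing. At resolution $2^{\ell(\nu)}$, each real coordinate takes at most three values, so $u_k(\emptyset)$ and $m_k(\emptyset)$ are $O(N)$.

\begin{lemma}\label{lm:three}
For all $i,k$ and all families $\cF$,
\begin{align}
\sum_{j\ne i}\big[u_j(\cA_i)-u_j(\cF)\big]+m_i(\cA_i)-m_i(\cF)&\lesssim t(\cA_i\setminus\cF)\quad\text{if }\cF\subseteq\cA_i,\label{eq:rx}\\
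m_k(\cF)&\lesssim u_k(\cF),\label{eq:um}\\
NR&\lesssim\sum_jm_j(\cP).\label{eq:rate}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:indep}(b) and \eqref{eq:sigma}, $I(V_j;V_{-j}\mid\Sigma)\lesssim0$ for every $j$. Expand the entropy of $Z(\cF)$ by the chain rule, starting with $Z_i(\cF)$. For $\cF\subseteq\cA_i$, this gives
\begin{align}
H(Z(\cF)\mid\Sigma,y_i^N)\approx m_i(\cF)+\sum_{j\ne i}u_j(\cF)+(K-1)t(\cF).
\end{align}
Subtract this from the same expression for $\cA_i$ and apply \eqref{eq:invert}. The result is \eqref{eq:rx}.

For \eqref{eq:um}, let $\hat y$ be the output part of $Z_k(\cF)$. A quantization cell at resolution $2^s$ has area $4^s$, so
\begin{align}
h(y_k^N)\le H(\Sigma)+H(\hat y\mid\Sigma)+\sum_\nu\EE s_\cF(\nu).
\end{align}
Lemma~\ref{lm:indep}(a) and \eqref{eq:tF} give $t(\cF)\lesssim H(\hat y\mid\Sigma)\le I(Z_k(\cF);y_k^N\mid\Sigma)$. This implies \eqref{eq:um} for both networks.

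For \eqref{eq:rate}, take $\cF=\cA_i$ in \eqref{eq:invert} to get
\begin{align}
H(W_{i*}\mid Z(\cA_i),\Sigma,y_i^N)\lesssim0.\label{eq:dec}
\end{align}
In the X network, this gives $H(W\mid Z(\cP),\Sigma,\ve y^N)\lesssim0$. Together with Lemma~\ref{lm:indep}(b),
\begin{align}
NR\lesssim H(W\mid\Sigma,\ve y^N)\lesssim H(Z(\cP)\mid\Sigma,\ve y^N)\le\sum_jm_j(\cP).
\end{align}
In the interference channel, $W_{ii}$ is part of $V_i$. Replacing $Z(\cA_i)$ by $Z_i(\cA_i)$ in \eqref{eq:dec} therefore costs at most $I(V_i;V_{-i}\mid\Sigma)\lesssim0$. Hence
\begin{align}
H(W_{ii})\lesssim H(W_{ii}\mid\Sigma,y_i^N)\lesssim H(Z_i(\cA_i)\mid\Sigma,y_i^N)=m_i(\cP),
\end{align}
and we sum over $i$.
\end{proof}

We next replace the submodular functions by their increments. For each $k$, list the nonempty subsets of $[K]$ by decreasing size. Within each size, put the sets that do not contain $k$ first. Every initial segment of this list is a family. If $\cF$ is the segment that precedes $S$, define $p_{k,S}$ and $f_{k,S}$ by
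\begin{align}
p_{k,S}=m_k(\cF\cup\{S\})-m_k(\cF),\qquad
p_{k,S}+f_{k,S}=u_k(\cF\cup\{S\})-u_k(\cF).
\end{align}
In the schemes of Section~\ref{sec:ach}, $p_{k,S}$ corresponds to the data sent by Tx-$k$ under label $S$. The quantity $f_{k,S}$ corresponds to the relay symbols it sends minus those it collects.

One level refines each of $x_k(\nu)$ and $y_k(\nu)$ into four cells. The increment of $H(Z_k(\cdot)\mid\Sigma)$ thus lies in $[0,2t_S]$, and so
\begin{align}
p_{k,S}\ge0,\qquad p_{k,S}+f_{k,S}\le t_S,\qquad f_{k,S}\ge-t_S\ \text{ if }k\notin S.\label{eq:local}
\end{align}
To see the last inequality in the X network, note that $f_{k,S}+t_S$ is an increment of the nondecreasing function $I(Z_k(\cdot);y_k^N\mid\Sigma)$. In the interference channel, it holds because $p_{k,S}=0$ for $k\notin S$.

Sum over the sets of size $b$:
\begin{gather}
T_b=\sum_{|S|=b}t_S,\qquad P_b=\sum_{|S|=b}\sum_{k}p_{k,S},\qquad Q_b=\sum_{|S|=b}\sum_{k\in S}p_{k,S},\notag\\
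F_b=\sum_{|S|=b}\sum_{k\in S}f_{k,S},\qquad G_b=-\sum_{|S|=b}\sum_{k\notin S}f_{k,S}.
\end{gather}
Here $G_K=0$, and we put $G_0=0$. We have $0\le Q_b\le P_b$, with $Q_b=P_b$ in the interference channel. By \eqref{eq:rate} and \eqref{eq:local},
\begin{align}
NR\lesssim\sum_bP_b,\qquad F_b\le bT_b-Q_b,\qquad G_b\le(K-b)T_b.\label{eq:box}
\end{align}

\begin{lemma}\label{lm:linear}
The following inequalities hold:
\begin{align}
\sum_{b\le j}\big[b(P_b-G_b-T_b)+(b-1)F_b\big]&\lesssim0, && 1\le j\le K,\label{eq:cut}\\
\sum_{b\ge j}G_b-\sum_{b>j}F_b&\lesssim0, && 0\le j\le K-1.\label{eq:flow}
\end{align}
\end{lemma}

\begin{proof}
Let $i\in S$, and let $\cF$ precede $S$ in the list for Tx-$k$. Apply submodularity to $\cF$ and $(\cF\cup\{S\})\cap\cA_i$:
\begin{align}
u_k\big((\cF\cup\{S\})\cap\cA_i\big)-u_k(\cF\cap\cA_i)\ge p_{k,S}+f_{k,S}.
\end{align}
The same holds for $m_k$ with $p_{k,S}$ on the right. Sum over the sets $S\ni i$ with $|S|\le j$. The left side telescopes between $\cA_i$ and the family $\{S\in\cA_i:|S|>j\}$. Applying \eqref{eq:rx} to this family gives
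\begin{align}
\sum_{S\ni i,\ |S|\le j}\Big[\sum_kp_{k,S}+\sum_{k\ne i}f_{k,S}-t_S\Big]\lesssim0.
\end{align}
Now sum over $i$. The terms $p_{k,S}$ and $t_S$ appear $|S|$ times, and $f_{k,S}$ appears $|S\setminus\{k\}|$ times. This is \eqref{eq:cut}.

For \eqref{eq:flow}, consider the sets of size larger than $j$ together with the nonempty sets of size $j$ that do not contain $k$. They form an initial segment $\cF$ of the list for Tx-$k$. The sum of $f_{k,S}$ over $\cF$ is $u_k(\cF)-m_k(\cF)+O(N)$, which is $\gtrsim0$ by \eqref{eq:um}. Sum over $k$.
\end{proof}

\subsection{Choice of Weights}

\begin{lemma}\label{lm:weights}
Suppose that $\tilde\beta_1\ge\cdots\ge\tilde\beta_K\ge0$ and $0\le\tilde c_1\le\cdots\le\tilde c_K$ depend only on $K$. Put $\sigma_b=\tilde c_b-(b-1)\tilde\beta_b$. Put $\omega_b=b\tilde\beta_b-\tilde c_{b+1}$ for $b<K$, and $\omega_K=0$. If, for every $b$,
\begin{align}
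\sigma_b\ge0,\qquad\omega_b\ge0,\qquad b\tilde\beta_b+b\sigma_b+(K-b)\omega_b=1,\label{eq:dual}
\end{align}
then $\sum_b(b\tilde\beta_bP_b+\sigma_bQ_b)\lesssim N\log\rho$.
\end{lemma}

\begin{proof}
Multiply \eqref{eq:cut} by $\tilde\beta_j-\tilde\beta_{j+1}$ and \eqref{eq:flow} by $\tilde c_{j+1}-\tilde c_j$, where $\tilde\beta_{K+1}=\tilde c_0=0$. Adding all of these gives
\begin{align}
\sum_bb\tilde\beta_bP_b\lesssim\sum_b\big[b\tilde\beta_bT_b+\sigma_bF_b+\omega_bG_b\big].
\end{align}
By \eqref{eq:box} and \eqref{eq:dual}, the right side is at most $\sum_b(T_b-\sigma_bQ_b)$. Now use \eqref{eq:packing}.
\end{proof}

\emph{Interference channel.} Take $\tilde\beta_b=\beta_b$ and $\tilde c_b=c_b$, which are monotone by Lemma~\ref{lm:const}.

For $b\le\kappa$, we have $\omega_b=0$, and \eqref{eq:reclow} gives $\sigma_b=(1-c_{b+1})/b\ge0$. The equality in \eqref{eq:dual} reads $c_{b+1}+(1-c_{b+1})=1$.

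For $b>\kappa$, we have $\sigma_b=0$, and $\omega_b=b(\beta_b-\beta_{b+1})\ge0$ if $b<K$. Since $(K-b+1)\beta_b=\sum_{l=b}^K1/l$, the equality in \eqref{eq:dual} holds here as well.

As $Q_b=P_b$, the coefficient of $P_b$ in Lemma~\ref{lm:weights} is $b\beta_b+\sigma_b$. For $b\le\kappa$, this equals $(1+(b-1)c_{b+1})/b\ge\tau_\IC$. For $b>\kappa$, parts (a) and (b) of Lemma~\ref{lm:const} give
\begin{align}
b\beta_b\ge(\kappa+1)\beta_{\kappa+1}=\frac{(\kappa+1)c_{\kappa+1}}{\kappa}\ge\frac{1+(\kappa-1)c_{\kappa+1}}{\kappa}\ge\tau_\IC.
\end{align}
With \eqref{eq:box}, we obtain $\tau_\IC NR\lesssim N\log\rho$.

\emph{X network.} Write $\tau=\tau_\XN$. Keep $\tilde\beta_b=\beta_b$ and $\tilde c_b=c_b$ for $b\ge3$, so that \eqref{eq:dual} still holds for those $b$. Set
\begin{align}
\tilde\beta_1=\tau,\qquad\tilde\beta_2=\frac\tau2,\qquad\tilde c_1=0,\qquad\tilde c_2=\frac{K\tau-1}{K-1}.
\end{align}
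The formula for $\tau$ in \eqref{eq:taus} is equivalent to
\begin{align}
2\tilde c_2+(K-2)(\tau-c_3)=1.\label{eq:c2}
\end{align}
By Lemma~\ref{lm:const}, $\tau\ge c_3\ge1/2$. Hence \eqref{eq:c2} gives $\tilde c_2\le1/2\le c_3$. Also, $\tilde c_2\ge\tau/2$ because $(K+1)\tau\ge2$, and $\tilde\beta_2\ge c_3/2=\beta_2\ge\beta_3$. The weights are therefore monotone, and
\begin{align}
\sigma_1=0,\qquad\omega_1=\tau-\tilde c_2,\qquad\sigma_2=\tilde c_2-\frac\tau2,\qquad\omega_2=\tau-c_3
\end{align}
are nonnegative. The equality in \eqref{eq:dual} is the definition of $\tilde c_2$ for $b=1$, and it is \eqref{eq:c2} for $b=2$.

Finally, $b\tilde\beta_b=\tau$ for $b\le2$, and $b\tilde\beta_b\ge3\beta_3\ge\tau$ for $b\ge3$ by Lemma~\ref{lm:const}. Since $Q_b\ge0$, Lemma~\ref{lm:weights} and \eqref{eq:box} give $\tau_\XN NR\lesssim N\log\rho$.

In both cases, divide by $N$ and let $N\to\infty$. This gives $C(\rho)\le\tau^{-1}\log\rho+O(\log\log\rho)$ with the respective $\tau$, and completes the proofs of Theorems~\ref{thm:ic} and~\ref{thm:x}.

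\section{Discussion}

The converse depends on Lemma~\ref{lm:indep}(b), which requires that the transmitters cannot interpret the fed-back outputs. It therefore does not apply when output feedback is combined with delayed CSIT. Nor does it apply to block fading, where pilots can reveal the channel. The present argument gives no bound on the DoF in either setting.

Two further questions remain within the present model. We have determined only the sum DoF, and the full DoF region would require constraints that keep track of individual receivers. With multiple antennas, the numbers of input and output dimensions in \eqref{eq:local} may differ, and both the best blocks and the weights would have to be found again.

\section{Conclusion}

The sum DoF of the $K$-user interference channel and of the $K\times K$ X network with output feedback have been determined for every $K\ge3$. The achievable schemes use fixed precoders, and their decodability is certified by a channel realization that splits into single-transmitter subnetworks. The converse splits an arbitrary code into virtual subnetworks and bounds their sizes by linear inequalities, whose weights are the delivery costs of the optimal schemes. Output feedback alone never provides two DoF, however many users share the channel.

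\appendices

\section{Proof of Lemma~\ref{lm:const}}\label{app:const}

For $b>\kappa$, each of $\beta_b$, $c_b$ and $b\beta_b$ is an average over $j=0,\ldots,K-b$. The terms averaged are, respectively,
\begin{align}
\frac1{b+j},\qquad\frac{b-1}{b+j},\qquad\frac b{b+j}.
\end{align}
The first average decreases with $b$. In the other two, raising $b$ by one does not decrease any term and removes the smallest one. These two averages are therefore nondecreasing, and they are at most $1$.

In particular, $c_{\kappa+1}$ is the average of $\kappa/l$ over $\kappa<l\le K$. Since $\kappa\ge2$ and $K\le2\kappa$,
\begin{align}
\frac12<c_{\kappa+1}\le\frac\kappa{\kappa+1},\qquad\text{so}\qquad
0<\alpha=\frac{c_{\kappa+1}-1/2}{\kappa(\kappa-1)}\le\frac1{2\kappa(\kappa+1)}.\label{eq:alphaub}
\end{align}
Part (a) follows.

For $b\le\kappa$, we have $\beta_b=1/(2b)+(b-1)\alpha$, which is nonincreasing by \eqref{eq:alphaub}. In this range, $b\beta_b=c_{b+1}$ is nondecreasing. As $\beta_\kappa=\beta_{\kappa+1}$, part (b) follows.

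By \eqref{eq:taus}, $\tau_\XN$ is the weighted average of $(K+1)/(2K)$ and $c_3=1/2+2\alpha$, with weights $2K$ and $(K-1)(K-2)$. Part (c) thus amounts to $\alpha\le1/(4K)$, with strict inequality for $K\ge4$. For $K=3,4$, see Table~\ref{tab:values}. For $K\ge5$, the upper bounds in \eqref{eq:alphaub} are strict because the average has at least two terms, and $2\kappa(\kappa+1)\ge8\kappa\ge4K$.

For part (d), $3\beta_3$ equals $1$ when $K=3$ and $7/8$ when $K=4$, and both values exceed $\tau_\XN$. For $K\ge5$, we have $3\beta_3=c_4=1/2+6\alpha$. Convexity of $1/l$ gives
\begin{align}
c_{\kappa+1}\ge\frac{2\kappa}{K+\kappa+1}\ge\frac{2\kappa}{3\kappa+1}\ge\frac35.
\end{align}
Since $\kappa(\kappa-1)\le(K^2-1)/4$, it follows that $4\alpha\ge8/(5(K^2-1))\ge1/(K^2-K+2)$. Hence
\begin{align}
\tau_\XN\le\frac12+2\alpha+\frac1{K^2-K+2}\le\frac12+6\alpha.
\end{align}

\section{Proof of the Independence Bound}\label{app:indep}

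Condition on $(W,\ve y^{\nu-1})$. This fixes $\ve x(\nu)$ and leaves the laws of $\m H(\nu)$ and $\ve z(\nu)$ unchanged. The outputs $y_k(\nu)$ are then independent across $k$, with second moment $O(4^{\lambda(\nu)})$ and density $O(4^{-\lambda(\nu)})$. The density bound comes from the noise if $\|\ve x(\nu)\|\le1$, and otherwise from the coefficient of the largest input. Therefore
\begin{align}
h(y_k(\nu)\mid W,\ve y^{\nu-1})=\EE\lambda(\nu)+O(1),\qquad h(\ve y^N\mid W)=KL+O(N).\label{eq:hy}
\end{align}
The bound on $h(y_k^N)$ follows because conditioning reduces entropy. Moreover,
\begin{align}
I(V;\cH)=I(\ve y^N;\cH\mid W)=h(\ve y^N\mid W)-h(\ve z^N)=KL+O(N).
\end{align}
This proves (a).

For (b), let $q$ be the density of the mixture of $\mathcal{CN}(0,4^m)$, $m=0,1,\ldots$, with weights $1/((m+1)(m+2))$. Keeping only the term $m=\lceil\lambda(\nu)\rceil$ gives
\begin{align}
\EE[-\log q(y_k(\nu))]\le\EE\lambda(\nu)+2\,\EE\log(\lambda(\nu)+3)+O(1).
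\end{align}
Let $\mathsf Q$ be the law under which $W$ has its usual distribution and all outputs are i.i.d.\ with density $q$, independently of $W$. Let $\mathsf P$ be the true law of $V$. By \eqref{eq:hy} and Jensen's inequality,
\begin{align}
D(\mathsf P\|\mathsf Q)\le2KN\log(L/N+3)+O(N)\lesssim0.
\end{align}
Under $\mathsf Q$, $V_k$ is independent of $V_{-k}$, and $W$ is independent of $\ve y^N$. A mutual information is at most the divergence from any product law. This proves (b).

\section{The MSE--Equivocation Bound}\label{app:mse}

\begin{lemma}\label{lm:mse}
Let $U$ be jointly distributed with $\cH$. Let $\m B(\nu),\m Y(\nu)\in\mathbb C^{K\times r}$ be functions of $U$ with $\EE\|\m H(\nu)\m B(\nu)-\m Y(\nu)\|^2=O(1)$ for all $\nu$. Then
\begin{align}
I(U;\cH)\ge K\sum_\nu\EE\log\det\big(\m I+\m B(\nu)^\dagger\m B(\nu)\big)-O(N).
\end{align}
\end{lemma}

\begin{proof}
For fixed $\m B$ and $\m Y$, completing the square in each row gives
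\begin{align}
\int_{\mathbb C^{K\times K}}e^{-\|\m G\|^2-\|\m G\m B-\m Y\|^2}\,d\m G\le\pi^{K^2}\det(\m I+\m B^\dagger\m B)^{-K}.
\end{align}
Normalize the integrand to a density, and compare it with the conditional law of $\m H(\nu)$ given $U$. The divergence is nonnegative, and the exponent has bounded mean. Hence
\begin{align}
h(\m H(\nu)\mid U)\le O(1)-K\,\EE\log\det\big(\m I+\m B(\nu)^\dagger\m B(\nu)\big).
\end{align}
Sum over $\nu$ and use $h(\cH)\ge-O(N)$, which holds because the fading density is bounded.
\end{proof}

\section{Proof of the Invertibility Bound}\label{app:invert}

\emph{Outline.} Two histories that look alike to Rx-$i$ give two independent sets of equations on the channel matrix, to the extent that they differ. This limits the information that the two histories share. Their shared information includes the desired messages and all resolved levels. Conversely, the levels in $\cF$ already account for $K\,t(\cF)$ units of it.

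\begin{proof}[Proof of Lemma~\ref{lm:invert}]
Fix $i$, write $V'=V^{(i)}$, and use primes for the quantities that it determines. The pair $(V',\cH)$ has the law of $(V,\cH)$, and $y_i'^N=y_i^N$. In particular, $\ve z'(\nu)=\ve y'(\nu)-\m H(\nu)\ve x'(\nu)$ has the law of $\ve z(\nu)$.

\emph{Step 1: two histories.} We show that
\begin{align}
I(V,V';\cH)\ge KL+K\sum_\nu\EE s_i(\nu)-O(N).\label{eq:two}
\end{align}
Drop the index $\nu$, and apply Lemma~\ref{lm:mse} with $\m B=[\ve x\ \ \ve x']$ and $\m Y=[\ve y\ \ \ve y']$. The determinant is
\begin{align}
\Delta=1+\|\ve x\|^2+\|\ve x'\|^2+\gamma^2,\qquad
\gamma^2=\|\ve x\|^2\|\ve x'\|^2-|\ve x^\dagger\ve x'|^2.
\end{align}
Let $\ve e=\ve x'-\ve x$, and let $\ve g$ be row $i$ of $\m H$. Since $y_i'=y_i$, we have $\ve g\ve e=z_i-z_i'$. Moreover,
\begin{align}
(\ve g\ve x)\ve e-(\ve g\ve e)\ve x=(\ve e\ve x^T-\ve x\ve e^T)\ve g^T,\qquad
\|\ve e\ve x^T-\ve x\ve e^T\|=\sqrt2\,\gamma.
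\end{align}
It follows that $|\ve g\ve x|\,\|\ve e\|\le\xi\sqrt\Delta$, where $\xi=\sqrt2\|\ve g\|+|z_i-z_i'|$. Also, $1+\|\ve x\|^2+\|\ve e\|^2\le3\Delta$. Therefore
\begin{align}
(1+\|\ve x\|^2)(1+\|\ve e\|^2)\le\Delta\left(3+\xi^2\frac{\|\ve x\|^2}{|\ve g\ve x|^2}\right),
\end{align}
where the fraction is taken to be zero if $\ve x=\ve 0$.

The variable $\xi$ has a bounded second moment. Since $\ve g$ is independent of $\ve x$, the variable $\ve g\ve x/\|\ve x\|$ has a uniformly bounded density given any $\ve x\ne\ve0$. The logarithm of the last factor thus has mean $O(1)$, and
\begin{align}
\EE\log\Delta\ge\EE\lambda+\EE\log(1+\|\ve e\|^2)-O(1).
\end{align}
Finally, $4^{s_i}\le4(1+\|\ve e\|^2+\|\ve y'-\ve y\|^2)$ and $\ve y'-\ve y=\m H\ve e+\ve z'-\ve z$. Hence $\EE s_i\le\EE\log(1+\|\ve e\|^2)+O(1)$, and \eqref{eq:two} follows.

\emph{Step 2: shared information.} Both $V$ and $V'$ contain $y_i^N$, and they are conditionally independent given $(y_i^N,\cH)$. Expanding $I(V';V,\cH\mid y_i^N)$ in two ways gives
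\begin{align}
I(V';\cH\mid y_i^N)=I(V';V\mid y_i^N)+I(V';\cH\mid V).
\end{align}
These terms are finite by Lemma~\ref{lm:indep}(a). Rearrange, and use that lemma with \eqref{eq:two} and \eqref{eq:tF}:
\begin{align}
I(V;V'\mid y_i^N)+I(y_i^N;\cH)=2I(V;\cH)-I(V,V';\cH)\le K\,t(\cA_i)+O(N).\label{eq:shared}
\end{align}

Let $J=(W_{i*},Z(\cA_i),\Sigma)$. Then $H(J\mid V)\le H(\Sigma)\lesssim0$. We claim that $H(J\mid V')\lesssim0$ as well. Each of $W_{i*}$ and $W'_{i*}$ equals $\mathcal D_i(y_i^N,\cH)$ with probability tending to one, so Fano's inequality gives $H(W_{i*}\mid V')=o(N)$. Given $(V',\Sigma)$, each real coordinate of $Z(\cA_i)$ has at most three possible values. This is so because $\ve w(\nu)$ is within $2^{s_i(\nu)}$ of $\ve w'(\nu)$ when $s_i(\nu)<\ell(\nu)$, and within $2^{s_i(\nu)}$ of zero otherwise. The claim follows from \eqref{eq:sigma}.

Now $H(J\mid y_i^N)\le H(J\mid V)+H(J\mid V')+I(V;V'\mid y_i^N)$. With \eqref{eq:shared}, this gives
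\begin{align}
H(J\mid y_i^N)+I(y_i^N;\cH)\lesssim K\,t(\cA_i).\label{eq:upper}
\end{align}

\emph{Step 3: the levels in $\cF$.} Let $U=(Z(\cF),\Sigma)$. Drop the index $\nu$ again, write $s=s_\cF$, and put $\m B=2^{-s}[\ve x]_s$ and $\m Y=2^{-s}[\ve y]_s$. The rounding errors have norm at most $2^s\sqrt{2K}$, so
\begin{align}
\|\m H\m B-\m Y\|\le\sqrt{2K}\,(\|\m H\|+1)+\|\ve z\|,\qquad
1+\|\ve x\|^2\le(4K+1)\,4^s(1+\|\m B\|^2).
\end{align}
Lemma~\ref{lm:mse} and \eqref{eq:tF} yield $I(U;\cH)\ge K\,t(\cF)-O(N)$. Since $U$ is discrete,
\begin{align}
H(U\mid y_i^N)+I(y_i^N;\cH)\ge I(U,y_i^N;\cH)\ge K\,t(\cF)-O(N).\label{eq:lower}
\end{align}
As $\cF\subseteq\cA_i$, the variable $U$ is a function of $J$. Subtracting \eqref{eq:lower} from \eqref{eq:upper} gives $H(J\mid U,y_i^N)\lesssim K\,t(\cA_i\setminus\cF)$, which is \eqref{eq:invert}.
\end{proof}

\end{document}
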